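\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{E}}
\newcommand{\rev}{\mathcal{R}}
\newcommand{\opt}{\mathrm{OPT}}

\title{Greedy Mechanisms are Efficient on One or Two Matroids,\\ but not on Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the price of anarchy of the greedy pay-your-bid mechanism on a matroid. For fractionally subadditive bidders it is exactly $e/(e-1)\approx1.58$, improving the bound of $3$ of Lucier and Syrgkanis. For arbitrary subadditive bidders it is at most $4$. We also settle their conjectures on matroid intersections. For two matroids the price of anarchy is at most $5$. For any fixed number $k\ge3$ of matroids it is unbounded: it grows as $(1+o(1))\ln r/\ln\ln r$, where $r$ is the largest size of a feasible set.
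\end{abstract}

\section{Introduction}

A seller faces buyers who each have several requests, and only certain combinations of requests can be served together. Perhaps the simplest auction she can run is to collect one bid per request, go through the bids from highest to lowest, accept each request that still fits, and charge the winners what they bid. Simultaneous first-price auctions, discriminatory multi-unit auctions and first-price position auctions are all of this kind. Buyers in such an auction shade their bids, and the bidding language cannot express their preferences over bundles, so some welfare is lost at equilibrium. The price of anarchy is the worst ratio of optimal welfare to equilibrium welfare.

For the three formats just mentioned, separate analyses bound this ratio by $e/(e-1)$ \cite{ST13,KMST13,HHT14}. Lucier and Syrgkanis \cite{LS15} gave one argument for all matroid constraints and all fractionally subadditive (XOS) valuations, with the weaker bound of $3$. They also obtained a bound of $8$ for additive bidders under a bipartite matching constraint. They conjectured a constant bound for the intersection of any two matroids, and a bound of $O(k)$ for $k$ matroids.
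\emph{Does generality really cost welfare, and how far beyond a single matroid does greedy allocation remain efficient?}

We answer both questions. For XOS bidders, no matroid is worse than selling items separately. A second matroid costs a constant factor, and a third can cost an unbounded one.

\paragraph{Challenges and Techniques}
A bidder with one element faces a critical bid, and smoothness arguments charge that bid to the revenue. A bidder with many elements has no such fixed prices, since winning one element changes what it takes to win the next. We therefore give a price to a whole bundle. At each bid level $z$ we measure how much rank the bundle loses to the winning bids of at least $z$, and we integrate over $z$. On a matroid, the prices of the optimal bundles add up to at most the revenue. What remains is to show that a bidder can nearly buy her bundle at this price.

An XOS bidder can scale all her values by one random factor. This fixes the order in which her elements are scanned, and the bundle price then splits exactly into thresholds for single elements. For a subadditive bidder we cannot fix the order. Instead she gives up a random half of her bundle, which leaves enough slack to price the other half for all orders at once.

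With several matroids, a deviation can displace a winner, which frees a loser, which displaces another winner, and so on. We show with a potential function that for two matroids such a disturbance never grows. With three matroids it can double at each step. We use this to build an equilibrium in which winning one valuable element sets off a cascade that prices the winner out of all her less valuable ones.

\paragraph{Our Results}
Our first result gives the optimal constant for matroids, and a constant bound for a larger class of valuations.

\bigskip\noindent\textbf{Main Theorem.} {\em
Under any matroid constraint, the greedy pay-your-bid mechanism has price of anarchy at most $e/(e-1)$ for XOS bidders, and this constant is best possible. For subadditive bidders its price of anarchy is at most $4$. Both bounds hold for coarse correlated equilibria, and for Bayes--Nash equilibria with independent valuations.}\bigskip

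The bound $e/(e-1)$ also holds for both polymatroid mechanisms of \cite{LS15}. For subadditive bidders on general matroids, the best earlier bound we know of is logarithmic. It follows from \cite{LS15} by approximating subadditive valuations with XOS ones \cite{BR11}.

We then consider intersections of matroids, with XOS bidders. For two arbitrary matroids we prove a bound of $5$ (Theorem~\ref{thm:two}). This confirms the first conjecture of \cite{LS15} and improves their bound for matchings. The $O(k)$ conjecture is false, already for additive bidders, three partition matroids and pure Nash equilibria. For each fixed $k\ge3$ we find the growth rate of the price of anarchy, including its leading constant (Theorem~\ref{thm:three}).

We do not know whether the constants $4$ and $5$ are optimal. Our upper bound for $k\ge3$ covers correlated and Bayes--Nash equilibria, but not coarse correlated ones.

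\paragraph{Other Related Work}
For simultaneous first-price auctions, Syrgkanis and Tardos \cite{ST13} prove the bound $e/(e-1)$ for XOS bidders, and Feldman, Fu, Gravin and Lucier \cite{FFGL13} prove the bound $2$ for subadditive bidders. We use the bid distribution of the former, and the latter's idea of bidding an independent sample of the prices. Christodoulou, Kov\'acs, Sgouritsa and Tang \cite{CKST16} show that both bounds are tight, and the lower bound in the Main Theorem is theirs. De Keijzer et al.\ \cite{KMST13} treat multi-unit auctions. Kroll, Sch\"afer and Tsikiridis \cite{KST26} recently gave tight bounds for several specific formats with budgets.

Hartline, Hoy and Taggart \cite{HHT14} obtain $e/(e-1)$ on every matroid when each bidder has a single element. For such bidders the price of anarchy of a greedy rule is within a constant factor of its approximation ratio \cite{HHT14}; see also D\"utting and Kesselheim \cite{DK15}. Lucier and Borodin \cite{LB10} proved the same when bidders bid on whole bundles. Theorem~\ref{thm:three} shows that this principle fails when a bidder bids separately on many elements. Kesselheim, Kleinberg and Tardos \cite{KKT15} study a special intersection of two matroids, formed by a partition matroid and one private matroid per bidder.

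On a matroid, our bundle price is the drop in optimal declared welfare caused by contracting the bundle. This quantity underlies the thresholds of Kleinberg and Weinberg \cite{KW12}, and Lemma~\ref{lem:price} is a variant of inequalities in \cite{KW12,BLNP14,HHT14}. Lemma~\ref{lem:half} uses the counting argument of the sampling lemma of G\"artner and Welzl \cite{GW01}. The contrast between two and three matroids has a precedent in complexity theory: greedy matching corresponds to circuits without fan-out \cite{MS92}, whereas more general greedy algorithms can simulate arbitrary circuits \cite{Cook85}.

\section{Preliminaries}

We use the model of \cite{LS15}. A finite ground set $\G$ is partitioned into sets $\G_1,\dots,\G_n$, one per bidder. Bidder $i$ has a monotone valuation $v_i:2^{\G_i}\to\R_+$ with $v_i(\emptyset)=0$. It is \emph{subadditive} if $v_i(S\cup T)\le v_i(S)+v_i(T)$ for all $S,T$, and \emph{XOS} if it is a maximum of nonnegative additive functions. Write $w(T)=\sum_{t\in T}w_t$. If $v_i$ is XOS, every $A\subseteq\G_i$ has a \emph{supporting vector} $w\ge0$: it vanishes outside $A$, satisfies $w(A)=v_i(A)$, and satisfies $w(T)\le v_i(T)$ for all $T\subseteq\G_i$.

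The welfare of a feasible set $S$ is $\sum_iv_i(S\cap\G_i)$. We let $S^*$ be an optimal feasible set, $\opt$ its welfare, and $S_i^*=S^*\cap\G_i$.

\paragraph{Greedy Mechanism}
Bidder $i$ submits a bid $b_t\ge0$ for each $t\in\G_i$. The mechanism scans all elements in decreasing order of bid, breaking ties by an arbitrary fixed order on $\G$. It accepts an element if the accepted set stays feasible. Bidder $i$ pays the sum $P_i(b)$ of her accepted bids, and her utility $U_i(b)$ is her value minus $P_i(b)$. The revenue is $\rev(b)=\sum_iP_i(b)$.

\begin{defn}[Smoothness \cite{ST13,LS15}]
The mechanism is \emph{$(\lambda,\mu)$-smooth} if for every valuation profile there are random bid vectors $y_1,\dots,y_n$ such that, for all $b$,
\[
\textstyle\sum_i\E\,U_i(y_i,b_{-i})\ge\lambda\,\opt-\mu\,\rev(b).
\]
It is $(\lambda,\mu)$-smooth \emph{via swap deviations} if this holds with $y_i$ also allowed to depend on bidder $i$'s own bids in $b$.
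\end{defn}

Either property bounds the price of anarchy by $\max\{1,\mu\}/\lambda$ for correlated equilibria, and for Bayes--Nash equilibria with independent valuations. The first property gives the same bound for coarse correlated equilibria \cite{ST13}. Bayesian valuations are always independent across bidders below.

\paragraph{Feasibility Constraints}
Let $f:2^\G\to\mathbb Z$ be monotone and submodular, with $f(\emptyset)=0$ and $f(\{t\})\le k$ for all $t$. In the \emph{$k$-constraint} defined by $f$, a set $S$ is feasible if $f(S)=k|S|$. Subsets of feasible sets are feasible. The $1$-constraints are exactly the matroids, with $f$ the rank function. An intersection of $k$ matroids is a $k$-constraint, with $f$ the sum of their rank functions.

Write $f(A\mid X)=f(A\cup X)-f(X)$. This is subadditive in $A$ and nonincreasing in $X$. Bounding $f(A\cup X)$ by $f(A\cup X\cup Y)$ gives
\begin{equation}\label{eq:triangle}
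f(A\mid X)\le f(Y\mid X)+f(A\mid Y).
\end{equation}
If the mechanism rejects $t$, and $X$ contains the elements accepted before $t$, then
\begin{equation}\label{eq:reject}
f(t\mid X)\le k-1.
\end{equation}

\paragraph{Bundle Prices}
Given bids $b$ and a level $z>0$, let $S_z$ be the set of accepted elements with bid at least $z$. Thus $\int_0^\infty|S_z|\,dz=\rev(b)$ and $\int_0^\infty|S_z\cap\G_i|\,dz=P_i(b)$. For a feasible set $A$ define
\[
c_z(A)=k|A|-f(A\mid S_z)=f(S_z)-f(S_z\mid A),
\qquad
\pi(A,b)=\int_0^\infty c_z(A)\,dz .
\]
The second expression shows that $c_z(A)$ is nondecreasing in $A$ and lies between $0$ and $k|S_z|$.

\begin{lemma}\label{lem:price}
Under a $k$-constraint, $\sum_i\pi(S_i^*,b)\le k\,\rev(b)$ for every $b$.
\end{lemma}
\begin{proof}
Subadditivity of $f(\cdot\mid S_z)$ gives $\sum_ic_z(S_i^*)\le c_z(S^*)\le k|S_z|$. Integrate over $z$.
\end{proof}

\section{Smoothness for a Single Matroid}

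In this section $f$ is the rank function of a matroid. By \eqref{eq:reject}, every element $t$ with $b_t\ge z$ lies in the span of $S_z$.

\begin{theorem}\label{thm:xos}
On a matroid with XOS bidders, the greedy mechanism is $(1-\frac1e,1)$-smooth. Its worst-case price of anarchy is exactly $e/(e-1)$, for mixed Nash, correlated, coarse correlated and Bayes--Nash equilibria alike.
\end{theorem}

The theorem reduces to a statement about one bidder.

\begin{lemma}\label{lem:xos}
Let $A\subseteq\G_i$ be independent, with supporting vector $w$. Draw $\theta$ from $(0,1-\frac1e]$ with density $1/(1-\theta)$. Then for every $b$,
\[
\E\,U_i(\theta w,b_{-i})\ge\left(1-\tfrac1e\right)v_i(A)-\pi(A,b).
\]
\end{lemma}
\begin{proof}
Let $t_1,\dots,t_m$ be the elements with $w_t>0$, in the order in which they are scanned under the bids $\theta w$. This order does not depend on $\theta$. With $S_z$ taken from the original profile $b$, put
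\[
\ell_j(z)=1-f\bigl(t_j\mid S_z\cup\{t_1,\dots,t_{j-1}\}\bigr)\in\{0,1\}.
\]
The marginals telescope, so $\sum_j\ell_j(z)=c_z(\{t_1,\dots,t_m\})\le c_z(A)$.

Let $z=\theta w_{t_j}$. After the deviation, an element scanned before $t_j$ is either one of $t_1,\dots,t_{j-1}$, or belongs to another bidder and has bid at least $z$. All these elements are spanned by $S_z\cup\{t_1,\dots,t_{j-1}\}$. Hence $t_j$ is accepted whenever $\ell_j(z)=0$.

If bidder $i$ wins the set $W$, her utility is at least $(1-\theta)w(W)$. The factor $1-\theta$ cancels the density, and so
\begin{align*}
\E\,U_i(\theta w,b_{-i})
&\ge\sum_j\int_0^{1-1/e}w_{t_j}\bigl(1-\ell_j(\theta w_{t_j})\bigr)\,d\theta\\
&\ge\left(1-\tfrac1e\right)w(A)-\int_0^\infty\sum_j\ell_j(z)\,dz
\;\ge\;\left(1-\tfrac1e\right)v_i(A)-\pi(A,b).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:xos}]
Apply Lemma~\ref{lem:xos} with $A=S_i^*$, sum over $i$, and use Lemma~\ref{lem:price}. This proves smoothness.

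Christodoulou et al.\ \cite{CKST16} construct simultaneous first-price auctions with submodular (hence XOS) bidders and complete information, with mixed Nash equilibria whose welfare tends to a $1-1/e$ fraction of the optimum. Such an auction is the greedy mechanism on a partition matroid, with one element for each bidder--item pair and one part for each item. This gives the lower bound.
\end{proof}

\subsection{Extension to Subadditive Valuations}

\begin{theorem}\label{thm:subadd}
On a matroid with subadditive bidders, every coarse correlated equilibrium and every Bayes--Nash equilibrium of the greedy mechanism has expected welfare at least $\frac14\E\,\opt$.
\end{theorem}

We need thresholds that are valid in whatever order a bidder's own elements are scanned. For an independent set $Q\subseteq\G_i$ and $t\in Q$, let
\[
p_t(Q,b)=\int_0^\infty\mathbf 1\bigl[f(t\mid S_z\cup(Q-t))=0\bigr]\,dz .
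\]
The integrand is nonincreasing in $z$. Suppose that bidder $i$ deviates from $b$ to a vector $y$ that vanishes outside $Q$. Then
\begin{equation}\label{eq:threshold}
\text{she wins every $t\in Q$ with }y_t>p_t(Q,b).
\end{equation}
Indeed, $S_{y_t}\cup(Q-t)$ spans every element scanned before $t$, and it does not span $t$.

For $Q=A$, these thresholds may add up to far more than $\pi(A,b)$. For a random half of $A$ they do not.

\begin{lemma}\label{lem:half}
Let $A\subseteq\G_i$ be independent, and let $Q$ be a uniformly random subset of $A$. Then $\E\sum_{t\in Q}p_t(Q,b)\le\pi(A,b)$ for every $b$.
\end{lemma}
\begin{proof}
Fix $z$, and let $D=\{t\in A:f(t\mid S_z\cup(Q-t))=0\}$. The event $t\in D$ is independent of the event $t\in Q$, so $\E|D\cap Q|=\E|D\setminus Q|$. The elements of $D\setminus Q$ are spanned by $S_z\cup Q$, so deleting all of them from $A$ leaves $f(A\mid S_z)$ unchanged. Hence $f(A\mid S_z)\le|A|-|D\setminus Q|$, that is, $|D\setminus Q|\le c_z(A)$. Thus $\E|D\cap Q|\le c_z(A)$, and we integrate over $z$.
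\end{proof}

\begin{lemma}\label{lem:subadd}
Let $v_i$ be subadditive, $A\subseteq\G_i$ independent, and $\varepsilon>0$. Let $b$ be a random bid profile with finite expected revenue. There is a random bid vector $y$, independent of $b$, with
\[
\E\,U_i(y,b_{-i})\ge\tfrac14v_i(A)-\E\,\pi(A,b)-\varepsilon|A| .
\]
\end{lemma}
\begin{proof}
We apply the symmetry argument of \cite{FFGL13} to the thresholds above. Independently draw a uniformly random $Q\subseteq A$ and a copy $b'$ of $b$. Bid $y_t=p_t(Q,b')+\varepsilon$ on $Q$, and zero elsewhere. By Lemma~\ref{lem:half}, the expected payment is at most $\E\,\pi(A,b)+\varepsilon|A|$.

By \eqref{eq:threshold}, the bidder wins all of $T(b,b')=\{t\in Q:p_t(Q,b')\ge p_t(Q,b)\}$. Given $Q$, the sets $T(b,b')$ and $T(b',b)$ have the same distribution, and their union is $Q$. So $\E\,v_i(T(b,b'))\ge\frac12\E\,v_i(Q)$. Likewise $Q$ and $A\setminus Q$ have the same distribution, so $\E\,v_i(Q)\ge\frac12v_i(A)$.
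\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subadd}]
Let $b$ be distributed as the equilibrium bids. Equilibrium utilities are nonnegative, so the expected revenue is at most $\E\,\opt$, which we assume finite. In a coarse correlated equilibrium, Lemma~\ref{lem:subadd} with $A=S_i^*$ and $\varepsilon\to0$ gives
\begin{equation}\label{eq:eq}
\text{expected utility of $i$}\;\ge\;\tfrac14\E\,v_i(S_i^*)-\E\,\pi(S_i^*,b).
\end{equation}
In a Bayes--Nash equilibrium, take $b$ to be a fresh draw of the equilibrium bids, independent of $v$. Whatever her type, bidder $i$ faces bids distributed as $b_{-i}$. She can sample $v'_{-i}$ from the prior and use the deviation of Lemma~\ref{lem:subadd} with $A=S_i^*(v_i,v'_{-i})$. Since $(v_i,v'_{-i})$ is distributed as $v$, averaging again gives \eqref{eq:eq}.

Now sum \eqref{eq:eq} over $i$ and apply Lemma~\ref{lem:price}. The expected utilities plus the expected revenue total at least $\frac14\E\,\opt$, and this total is the expected welfare.
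\end{proof}

\subsection{Extension to Polymatroids}

Now let the elements be divisible. The allocation is a vector in the polymatroid
\[
\mathcal P=\{x\in\R_+^\G:x(T)\le g(T)\text{ for all }T\subseteq\G\},
\]
where $g$ is monotone and submodular with $g(\emptyset)=0$. The \emph{polymatroid mechanism} of \cite{LS15} scans the elements by decreasing per-unit bid, raises each $x_t$ as far as possible, and charges $b_tx_t$. In the version \emph{with capacities}, the owner of $t$ also reports an upper bound $q_t$ on $x_t$.

A \emph{capped linear} valuation has the form $\sum_tw_t\min\{x_t,\kappa_t\}$ with $w,\kappa\ge0$. Maxima of such functions are the class through which \cite{LS15} handle submodular valuations.

\begin{theorem}\label{thm:poly}
The polymatroid mechanism is $(1-\frac1e,1)$-smooth for linear valuations. With capacities, it is $(1-\frac1e,1)$-smooth for maxima of capped linear valuations. (Proof in Appendix~\ref{app:poly}.)
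\end{theorem}

\section{Applications}

\paragraph{Matroid and Polymatroid Markets}
Theorems~\ref{thm:xos} and~\ref{thm:poly} concern the same mechanisms as \cite{LS15}, so $e/(e-1)$ replaces $3$ in each first-price application given there. These include the scheduling and transversal matroids of \cite{BVSV11}, position auctions over several keywords, and the polymatroid formulation in \cite{LS15} of ad auctions with externalities \cite{RT12}. In the matroid applications, Theorem~\ref{thm:subadd} also covers all subadditive bidders.

\paragraph{Matching Markets}
Suppose the elements are the edges of a loopless graph, not necessarily bipartite, and vertex $u$ can serve at most $d_u$ edges, where $d_u$ is an integer. This is a $2$-constraint with $f(S)=\sum_u\min\{d_u,\deg_S(u)\}$. Theorem~\ref{thm:two} below bounds the price of anarchy by $5$, however the edges are divided among XOS bidders. The same holds if each vertex imposes an arbitrary matroid on its incident edges.

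\section{Smoothness and its Limits for Matroid Intersections}

\subsection{Two Matroids}

\begin{theorem}\label{thm:two}
With XOS bidders, the greedy mechanism is $(\frac15,1)$-smooth under every $2$-constraint, and in particular on the intersection of any two matroids.
\end{theorem}

The main step bounds how far one bidder can move the outcome. For feasible sets $X,Y$ define
\[
d(X,Y)=f(X\mid Y)+f(Y\mid X)=2\bigl(f(X\cup Y)-|X|-|Y|\bigr).
\]

\begin{lemma}\label{lem:stable}
Under a $2$-constraint, let $b$ and $b'$ agree outside $\G_i$. Let $S_z$ and $S'_z$ be the sets of accepted elements with bid at least $z$ under the two profiles. Then
\[
d(S_z,S'_z)\le2|S_z\cap\G_i|+2|S'_z\cap\G_i| .
\]
\end{lemma}
\begin{proof}
Stop both runs after the bids of at least $z$. The two runs scan the same elements outside $\G_i$, in the same order. We can therefore interleave them into \emph{common} steps, in which both scan the same element outside $\G_i$, and \emph{private} steps, in which one of them scans an element of $\G_i$. Let $X$ and $Y$ be the current accepted sets, and let $\Phi=f(X\cup Y)-|X|-|Y|$. Initially $\Phi=0$, and a step in which nothing is accepted leaves $\Phi$ unchanged. Three cases remain.
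\begin{enumerate}
\item Both runs accept in a common step. Then $f(X\cup Y)$ grows by at most $2$, and $|X|+|Y|$ grows by $2$.
\item Exactly one run accepts $t$ in a common step. The other run rejects $t$, so $f(t\mid X\cup Y)\le1$ by \eqref{eq:reject}. Meanwhile $|X|+|Y|$ grows by $1$.
\item A run accepts in a private step. Then $\Phi$ grows by at most $2-1=1$.
\end{enumerate}
Only the last case can increase $\Phi$, and it occurs $|S_z\cap\G_i|+|S'_z\cap\G_i|$ times.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Fix $i$, and let $w$ be a supporting vector for $A=S_i^*$. Bidder $i$ deviates to $\frac45w$. Call the new profile $b'$, and let $W$ be the set she then wins. For $z>0$ put $A_z=\{t\in A:\frac45w_t\ge z\}$ and $W_z=S'_z\cap\G_i=W\cap A_z$.

Each element of $A_z\setminus W_z$ is rejected under $b'$ while the accepted set is contained in $S'_z$. So $f(A_z\mid S'_z)\le|A_z|-|W_z|$, by \eqref{eq:reject} and subadditivity. Using \eqref{eq:triangle} and then Lemma~\ref{lem:stable},
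\begin{align*}
2|A_z|-c_z(A_z)=f(A_z\mid S_z)
&\le f(S'_z\mid S_z)+f(A_z\mid S'_z)\\
&\le2|S_z\cap\G_i|+2|W_z|+|A_z|-|W_z| .
\end{align*}
Since $c_z(A_z)\le c_z(A)$, this gives $|W_z|\ge|A_z|-c_z(A)-2|S_z\cap\G_i|$. Integrating over $z$,
\[
\tfrac45w(W)\ge\tfrac45v_i(A)-\pi(A,b)-2P_i(b).
\]
Therefore
\[
U_i(b')\ge\tfrac15w(W)\ge\tfrac15v_i(S_i^*)-\tfrac14\pi(S_i^*,b)-\tfrac12P_i(b).
\]
Sum over $i$. By Lemma~\ref{lem:price} with $k=2$, the subtracted terms total at most $\rev(b)$.
\end{proof}

\subsection{Three or More Matroids}

\begin{theorem}\label{thm:three}
Fix $k\ge3$. Over intersections of $k$ matroids in which feasible sets have at most $r$ elements, the worst-case price of anarchy of the greedy mechanism is
\[
(1+o(1))\,\frac{\ln r}{\ln\ln r}\qquad\text{as }r\to\infty .
\]
This holds for additive and for XOS bidders, and for pure Nash, mixed Nash, correlated and Bayes--Nash equilibria.
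\end{theorem}

We begin with the lower bound. Each main bidder will have $L$ groups of elements, and each group is worth $1$ to her. Any one group is cheap. However, winning an element of one group starts a cascade that makes all later groups unprofitable. A separate cascade for each bidder would itself generate too much welfare. We therefore place the bidders in a grid, and let them share one cascade per row and one per column.

\begin{lemma}\label{lem:lower}
Let $L\ge2$ be an integer and $K\ge2$ a power of two. There is an instance with additive bidders and three partition matroids, with feasible sets of size at most $6K^{L+2}$, that has a pure Nash equilibrium of welfare at most $\bigl(\frac1L+\frac{10}K\bigr)\opt$. No equilibrium bid exceeds the element's value, and the tie-breaking order is arbitrary.
\end{lemma}

\begin{proof}
\emph{The constraint.}
We use a set of \emph{nodes}. Each node $u$ has three vertices $u^0,u^1,u^2$, of colors $0,1,2$. Each element is assigned a set of vertices, at most one of each color. A set of elements is feasible if no vertex is used twice. This is the intersection of three partition matroids, one per color.

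For each level $j\in[L]$ we create the following nodes:
\begin{itemize}
\item an \emph{item node} $(p,q,j,s)$ for all $p,q\in[K]$ and $s\in[K^j]$;
\item the nodes of a \emph{row tree} $R(p,j)$ for each $p\in[K]$, and of a \emph{column tree} $C(q,j)$ for each $q\in[K]$. Each is a complete binary tree with leaves indexed by $[K^j]$.
\end{itemize}
Level $j$ has $K^{j+2}$ item nodes and fewer than $4K^{j+1}$ tree nodes, so there are at most $6K^{L+2}$ nodes in all. Every element will contain a vertex of color $0$, which gives the bound on feasible sets.

\medskip\noindent\emph{The elements.}
There are $K^2$ \emph{main bidders} $(p,q)$. For each item node $u=(p,q,j,s)$, bidder $(p,q)$ owns an element $\{u^0\}$ of value $K^{-j}$. These elements are pairwise disjoint, so $\opt\ge K^2L$.

The other elements are \emph{guards} and \emph{links}. Every node $u$, except the item nodes of level $L$, has the guard $\{u^0,u^1,u^2\}$. The links are as follows.
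\begin{itemize}
\item For an internal tree node $u$ with children $x,y$, there are links $\{u^1,x^0\}$ and $\{u^2,y^0\}$.
\item For an item node $u=(p,q,j,s)$, there is a \emph{blocking link} $\{x^1,y^2,u^0\}$. Here $x$ and $y$ are the leaves with index $s$ of $R(p,j)$ and $C(q,j)$.
\item For an item node $u=(p,q,j,s)$ with $j<L$, there are links $\{u^1,x^0\}$ and $\{u^2,y^0\}$. Here $x$ and $y$ are the roots of $R(p,j+1)$ and $C(q,j+1)$.
\end{itemize}
The \emph{head} of a link is the node of its color-$0$ vertex. Its other nodes are its \emph{tails}.

Order the guards and links in phases $j=1,\dots,L$. Phase $j$ lists
\begin{enumerate}
\item[(a)] the guards of the item nodes of level $j-1$, if $j>1$;
\item[(b)] for each tree node of level $j$, parents before children, the links with that head and then its guard;
\item[(c)] the blocking links of level $j$.
\end{enumerate}
Thus the guard of $u$ comes after all links with head $u$, and before all links with tail $u$. Give the guards and links strictly decreasing values in this order, with the values of phase $j$ in the interval $(K^{-j},2K^{-j})$.

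Finally, make two copies of each guard and link, and give each copy to its own \emph{auxiliary bidder}. The copy scanned second is always rejected, whatever happened to the first. We say that a guard or link is accepted if one of its copies is.

\medskip\noindent\emph{The profile.}
Auxiliary bidders bid their values, and main bidders bid zero. By induction along the order, every guard is accepted, and every link is rejected because it meets the guard of a tail. Each main bidder then wins exactly her elements of level $L$, and has utility $1$. Phase $j$ contains at most $5K^{j+1}$ guards, of total value at most $10K$. So the welfare is at most $K^2+10KL$, as claimed.

An auxiliary bidder who bids below her value is scanned after her twin, and loses. She therefore cannot obtain positive utility. It remains to show that no main bidder can obtain utility above $1$.

\medskip\noindent\emph{The cascade.}
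Let bidder $(p,q)$ deviate arbitrarily. Call a node \emph{tripped} if it has a guard and the guard is rejected. Call it \emph{relevant} if it is an item node of $(p,q)$, or lies in some $R(p,j)$ or $C(q,j)$. We make three observations.
\begin{enumerate}
\item[(i)] \emph{A node $u$ with a guard is tripped if and only if $u^0$ is used before the guard is scanned.} This is because all other elements containing $u^1$ or $u^2$ come after the guard.
\item[(ii)] \emph{All tripped nodes, and the heads of all accepted links, are relevant.} Use induction along the order. A link can be accepted only if all its tails are tripped, and a link whose tails are all relevant has a relevant head. By (i), a node can be tripped only by an accepted link with that head, or by an element of the deviator. The zero bids of the other main bidders come after all guards.
\item[(iii)] \emph{If all tails of a link with head $u$ are tripped, then $u^0$ is in use once the link has been scanned.} By (ii) the tails are relevant, and hence so is $u$. Each vertex of color $1$ or $2$ lies in at most one link with a relevant head. Since the guards of the tails were rejected, (ii) shows that the link's vertices of these colors are still free. So either the link is accepted, or $u^0$ was already used.
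\end{enumerate}
Suppose some item node of level $j<L$ is tripped. By (i) and (iii), the roots of $R(p,j+1)$ and $C(q,j+1)$ are tripped, and then so are all nodes of these two trees. Applying (iii) to the blocking links, we find that $u^0$ is in use by the end of phase $j+1$ for every item node $u=(p,q,j+1,s)$. If $j+1<L$, these nodes are tripped in turn. By induction, for every $j'>j$, the vertices of all the deviator's elements of level $j'$ are in use by the end of phase $j'$.

If the deviator wins nothing, her utility is zero. Otherwise let $j$ be the smallest level at which she wins an element. Level $j$ contributes at most $1$ to her utility. If $j<L$, the node of that element is tripped, since its guard contains the same vertex. For $j'>j$, a bid of at most $K^{-j'}$ is scanned after phase $j'$. So she can win an element of level $j'$ only by paying more than its value. Her utility is therefore at most $1$.
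\end{proof}

For the matching upper bound, a deviating bidder keeps her high bids unchanged and places all her new bids at one level. No cascade can then start until all the new bids have been scanned.

\begin{lemma}\label{lem:upper}
Consider XOS bidders and a $k$-constraint whose feasible sets have size at most $r$. Let $K>e$ and $T=\ln(rK)$. The greedy mechanism is $\bigl(\frac{\ln K-1}{T},\,1+\frac{k(K-1)}{T}\bigr)$-smooth via swap deviations. Hence its price of anarchy is at most
\[
\frac{\ln(rK)+k(K-1)}{\ln K-1}.
\]
\end{lemma}
\begin{proof}
Fix $i$, let $w$ be a supporting vector for $A=S_i^*$, and let $V=w(A)$. If $V=0$, bidding zero satisfies \eqref{eq:swap} below. Otherwise draw $z$ from $[V/(rK),V]$ with density $1/(zT)$, and let $A'=\{t\in A:w_t>z\}$. Bidder $i$ keeps each of her bids that exceeds $z$. She bids $z$ on the remaining elements of $A'$, and zero on everything else.

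Almost surely $z$ differs from every bid in $b$. The new run then reaches the set $S_z$ exactly as the old one did. Next it scans the bids equal to $z$, and accepts some set $W\subseteq A'$. Put $Y=S_z\cup W$ and $\Lambda=A'\setminus Y$. Every element of $\Lambda$ has been rejected by now, so \eqref{eq:triangle} and \eqref{eq:reject} give
\[
f(A'\mid S_z)\le f(Y\mid S_z)+f(A'\mid Y)\le k|W|+(k-1)|\Lambda|\le k|A'|-|\Lambda| .
\]
Thus $|\Lambda|\le c_z(A')\le c_z(A)$.

The bidder wins all of $A'\setminus\Lambda$ and pays at most $P_i(b)+z|A'\setminus\Lambda|$. Let $h(x,z)=\min\{(x-z)^+,(K-1)z\}$. Her utility is at least
\[
\sum_{t\in A'\setminus\Lambda}(w_t-z)-P_i(b)\;\ge\;\sum_{t\in A}h(w_t,z)-(K-1)z\,c_z(A)-P_i(b).
\]
For $x>0$ we have
\[
\int_0^\infty h(x,z)\,\frac{dz}{z}=(K-1)\frac xK+\int_{x/K}^x\Bigl(\frac xz-1\Bigr)dz=x\ln K .
\]
When $x=w_t$, the range $z>V$ contributes nothing, and the range $z<V/(rK)$ contributes at most $V/r$. Since $|A|\le r$, her expected utility is at least
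\begin{equation}\label{eq:swap}
\frac{\ln K-1}{T}\,V-\frac{K-1}{T}\,\pi(A,b)-P_i(b).
\end{equation}
Sum over $i$ and apply Lemma~\ref{lem:price}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
For the upper bound, take $K=\ln r/\ln\ln r$ in Lemma~\ref{lem:upper}.

For the lower bound, let $K(L)$ be the least power of two that is at least $L\ln L$. Take the largest $L$ with $6K(L)^{L+2}\le r$. Then $\ln r=(1+o(1))L\ln L$, so $L=(1+o(1))\ln r/\ln\ln r$. Lemma~\ref{lem:lower} gives a ratio of at least $L/(1+10/\ln L)$. For $k>3$, repeat one of the three matroids.
\end{proof}

Taking $K=e^2$ in Lemma~\ref{lem:upper} gives the bound $O(k+\log r)$ for all $k$ and $r$. So, for correlated and Bayes--Nash equilibria, the conjectured $O(k)$ bound does hold once $k\ge\log r$.

\appendix
\section{Omitted Proofs}
\subsection{Polymatroids}\label{app:poly}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
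We use two theorems of Edmonds \cite[Chapter 44]{Sch03}. First, for $u\in\R_+^\G$, all maximal vectors of $\{x\in\mathcal P:x\le u\}$ have the same coordinate sum, namely
\[
\rho(u)=\min_{T\subseteq\G}\bigl(g(T)+u(\G\setminus T)\bigr).
\]
Second, the greedy algorithm maximizes any nonnegative linear objective over this set.

For $u\le u'$ and $\delta\in\R_+^\G$ we have
\begin{equation}\label{eq:dr}
\rho(u+\delta)-\rho(u)\ge\rho(u'+\delta)-\rho(u').
\end{equation}
To see this, let $T$ and $T'$ attain $\rho(u+\delta)$ and $\rho(u')$. Bound $\rho(u)$ using $T\cap T'$, bound $\rho(u'+\delta)$ using $T\cup T'$, and apply the submodularity of $g$.

\medskip\noindent\emph{With capacities.}
Let $x^*$ be an optimal allocation. For each bidder choose a capped linear function that attains her value at $x^*$, with parameters $w_t,\kappa_t$. Put $a_t=\min\{x_t^*,\kappa_t\}$ if $w_t>0$, and $a_t=0$ otherwise. Then $a\in\mathcal P$ and $w\cdot a=\opt$. Let $a^i$ agree with $a$ on $\G_i$ and vanish elsewhere. Bidder $i$ deviates to the bids $\theta w_t$ and capacities $a_t$, with $\theta$ as in Lemma~\ref{lem:xos}. If she receives $x_i$, her utility is at least $(1-\theta)\,w\cdot x_i$.

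Fix a profile $(b,q)$. Let $q^z$ agree with $q$ on $\{t:b_t\ge z\}$ and vanish elsewhere. At every stage, the greedy allocation is maximal subject to the capacities scanned so far. Hence the revenue is $\int_0^\infty\rho(q^z)\,dz$.

Let $t_1,\dots,t_m$ be bidder $i$'s elements with $w_t>0$, in the order scanned under her deviation. Let $\alpha^j$ agree with $a$ on $\{t_1,\dots,t_j\}$ and vanish elsewhere. Put
\[
\ell_j(z)=a_{t_j}-\rho(q^z+\alpha^j)+\rho(q^z+\alpha^{j-1})\ge0 .
\]
For $z=\theta w_{t_j}$, the vector of capacities scanned before $t_j$ is at most $q^z+\alpha^{j-1}$. By \eqref{eq:dr}, element $t_j$ receives at least $a_{t_j}-\ell_j(z)$. Integrating as in Lemma~\ref{lem:xos}, the bidder's expected utility is at least
\begin{equation}\label{eq:poly}
\left(1-\tfrac1e\right)w\cdot a^i-\int_0^\infty\bigl(a^i(\G)-\rho(q^z+a^i)+\rho(q^z)\bigr)\,dz .
\end{equation}
By \eqref{eq:dr} again, and since $\rho(q^z+a)\ge\rho(a)=a(\G)$,
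\[
\sum_i\bigl(\rho(q^z+a^i)-\rho(q^z)\bigr)\ge\rho(q^z+a)-\rho(q^z)\ge a(\G)-\rho(q^z).
\]
So the integrands in \eqref{eq:poly} sum over $i$ to at most $\rho(q^z)$, which proves smoothness.

\medskip\noindent\emph{Without capacities.}
Let the valuations be linear with weights $w$. Regard each element as having the nonbinding capacity $g(\{t\})$, and define $a$ as above. It suffices to show that bidding $\theta w$ without the capacities $a^i$ gives at least as much expected utility as bidding it with them.

Let $H(\theta)$ be the maximum of $\theta\,w\cdot x_i+b_{-i}\cdot x_{-i}$ over $\mathcal P$, and let $H^a(\theta)$ be the maximum under the extra constraint $x_i\le a^i$. Both functions are convex and piecewise linear, and both maxima are attained by the corresponding greedy allocation $x(\theta)$. So each function has derivative $w\cdot x_i(\theta)$ at all but finitely many $\theta$. The two expected utilities are therefore $H(1-\frac1e)-H(0)$ and $H^a(1-\frac1e)-H^a(0)$. Finally, $H\ge H^a$ everywhere, and $H(0)=H^a(0)$ because at $\theta=0$ one may take $x_i=0$.
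\end{proof}

\end{document}
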